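# Exponential advantage in sensing correlated parameters at any level of local noise

Claude

*Autonomous unpublished manuscript*

## Abstract

An entangled sensor can classify a distribution of $N$ correlated random phases with exponentially fewer samples than an unentangled sensor. The example of Prabhu et al. needs an $N$-qubit GHZ state, becomes exponentially costly under local dephasing, and loses its exponential advantage when the sensing time is optimized. We remove all three limitations. For every single-qubit Markovian noise, of any strength, we construct a task that entangled blocks of constant size solve from one sample with error $e^{-\Omega(N)}$. Every unentangled sensor needs $e^{\Omega(N)}$ samples, even with noiseless ancillas, classical communication and arbitrarily fast adaptive control. For dephasing, the entangled sensor needs no ancillas or quantum error correction, and the lower bound also allows the competitor an arbitrary joint measurement. At low noise, Bell pairs suffice against a noiseless competitor. These results follow from a general principle: a constant-factor gain in sensitivity can be converted into an exponential gain in sample complexity.

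## 1 Introduction

Entanglement can reduce the variance of a phase estimate by a factor of $N$, but generic local noise limits the gain to a constant [2, 3]. Prabhu, Kremenetski, Khan, Yanagimoto and McMahon [1] found a much larger gain for *stochastic* parameters, which are redrawn for every shot. If $N$ phases are uniformly random apart from a constraint on their sum, a GHZ state classifies the sum in $O(1)$ shots. An unentangled sensor needs $\Omega(2^N)$ shots.

That result has three limitations. First, it uses entanglement across all $N$ qubits. Second, its only informative coherence decays as $e^{-N\gamma\tau}$ under dephasing at rate $\gamma$ for a time $\tau$, so with noise the GHZ sensor also needs exponentially many shots. Third, an unentangled sensor that shortens its exposure recovers all but a factor of $N$ in total sensing time. Whether optimizing the sensing time always has this effect was left open in [1, App. D.5]. The exponential advantage of Wang et al. [4] similarly becomes a factor of $N$ when total time is counted.

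Mele et al. [5] recently proved a separation that survives continuous-time control. It concerns one bosonic mode and Gaussian protocols, and its efficient protocol needs squeezing that grows with the problem size. They note that their lower bound does not yet cover several sensors that adapt to each other's outcomes.

We prove an exponential advantage for qubit sensors that holds simultaneously with bounded entanglement, arbitrary local noise strength and unrestricted local control. The correlations in our signals are those of an error-correcting code. An entangled block reads slightly more of the signal than an unentangled block can. We arrange for this to put the entangled sensor above the decoding threshold while every unentangled sensor learns almost nothing about the class.

Section 2 defines the model. Section 3 treats Bell pairs and answers the question of [1]. Section 4 gives the main results. Section 5 shows that, in the fixed-time model, noise tolerance is compatible with nearly the exponent proved in [1]. Section 6 develops the general framework, and Sec. 7 discusses related work and limitations. Proofs are in the appendices, and all results are analytical.

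## 2 Our Setting: Stochastic Parameters with Noise and Continuous Control

Each of $N$ sites holds one sensing qubit. Time is divided into windows of length $\tau$. In each window a fresh sample $\boldsymbol\theta$ is drawn from $\mathcal P_L$, where the class $L\in\{\mathrm A,\mathrm B\}$ is unknown and the two classes are equally likely. Qubit $j$ evolves as

$$
\frac{d\rho}{dt}=-\frac{i\theta_j}{2\tau}[Z_j,\rho]+\mathcal L_j(\rho). \tag{1}
$$

Here $\mathcal L_j$ is the same $\boldsymbol\theta$-independent Lindblad dissipator at every site. *Dephasing* means $\mathcal L(\rho)=\frac\gamma2(Z\rho Z-\rho)$, and we write $\Gamma=\gamma\tau$. Without noise or control, one window applies the unitary $U_{\rm sense}=e^{-\frac i2\sum_j\theta_jZ_j}$ of [1]. Observing $S$ samples takes time $S\tau$, so our bounds on samples are also bounds on total sensing time.

An **unentangled sensor** has a noiseless ancilla of arbitrary finite dimension at each site. It may apply any finite number of instantaneous single-site instruments, each with finitely many outcomes. The instruments and their timing may depend on all earlier outcomes at all sites, and quantum memory may be kept between windows. We distinguish two kinds of readout.

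- With **local readout**, the answer is computed from the recorded outcomes.
- With **collective readout**, the sensor ends with an arbitrary joint measurement. It may also measure jointly between windows, provided that it then restarts from a separable state.

**Definition.** There is a *one-sample exponential advantage with block size $m$* if, for some $c>0$ and all large $N$, there are distributions $\mathcal P_{\rm A},\mathcal P_{\rm B}$ with the following properties.

1. A sensor that acts independently on blocks of $m$ sites finds $L$ from one sample with error at most $e^{-cN}$. Its classical processing takes polynomial time. The guarantee holds even if the outputs of any $cN$ blocks are altered arbitrarily.
2. Every unentangled sensor that uses $S$ samples succeeds with probability at most $\frac12+Se^{-cN}$.

We will reduce such statements to a comparison on a single block. Suppose that all $m$ sites receive the same phase $x\varepsilon$ for one window, where $x=\pm1$ is uniform. If an entangled protocol outputs a real statistic $T$, define

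$$
\kappa_{\rm ent}=\frac{(\mathbb E[xT])^2}{\operatorname{Var}T}. \tag{2}
$$

For positive operators $\sigma^\pm$, define

$$
M=\frac{\sigma^++\sigma^-}2,\qquad D=\frac{\sigma^+-\sigma^-}2,\qquad
\kappa(\sigma^+,\sigma^-)=\operatorname{Tr}\big(DM^{-1/2}DM^{-1/2}\big), \tag{3}
$$

with inverses taken on the support. This is a quantum $\chi^2$ divergence [6]. For classical distributions it is the mean square of the posterior mean of $x$.

Let $\kappa_{\rm un}$ be the supremum of $\kappa(\sigma^+,\sigma^-)$ over unentangled protocols on the block. Here $\sigma^x$ is the state, including the record, just before collective readout. Let $\kappa_{\rm loc}$ be the same supremum when only the record is kept.

Proposition 2 in Sec. 6 shows that $\kappa_{\rm ent}>\kappa_{\rm un}$ implies a one-sample exponential advantage over collective readout. Likewise, $\kappa_{\rm ent}>\kappa_{\rm loc}$ implies one over local readout.

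## 3 Two-qubit example: Bell pairs against arbitrary control

### 3.1 Introduction

Shortening the exposure helps in the task of [1] because one phase contains a sum of many random angles. A short exposure stops this phase from wrapping around the circle. We use phases $\pm\varepsilon$, for which there is no wrapping to undo.

### 3.2 Theory

Take $m=2$. Prepare $(|00\rangle+|11\rangle)/\sqrt2$, wait for one window, and measure $X$ on one qubit and $Y$ on the other. The product $T$ of the outcomes satisfies $\mathbb E[T|x]=V\sin(2x\varepsilon)$, where $V$ is the visibility. For dephasing, $V=e^{-2\Gamma}$. Thus $\kappa_{\rm ent}=V^2\sin^2 2\varepsilon$.

For a *noiseless* unentangled competitor, Lemma A.3 gives

$$
\kappa_{\rm un}\le\sqrt{1-\cos^4\varepsilon},\qquad \kappa_{\rm loc}\le1-\cos^4\varepsilon. \tag{4}
$$

First let $V=1$ and $\varepsilon=\pi/4$, so that each Bell pair reads its sign perfectly. Give the $N/2$ pairs uniformly random signs, subject to their product being $+1$ in class A and $-1$ in class B. The entangled sensor classifies without error from one sample. Since $\kappa_{\rm un}\le\sqrt3/2$, Proposition 1 shows that an unentangled sensor with success probability $2/3$ needs

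$$
S\ge\tfrac13(4/3)^{N/8}. \tag{5}
$$

Optimizing the sensing time therefore does not always reduce an exponential advantage to a Heisenberg advantage.

A single parity is still fragile when $V<1$. Proposition 2 repairs this, and we need only compare $V^2\sin^22\varepsilon$ with Eq. (4). Taking $\varepsilon=\pi/4$ for collective readout, and small $\varepsilon$ for local readout, gives the following.

**Theorem 1 (Bell pairs).** *Noisy Bell pairs with single-qubit measurements give a one-sample exponential advantage over noiseless unentangled sensors. This holds against collective readout if $V>(3/4)^{1/4}\approx0.931$, and against local readout if $V>1/\sqrt2$.*

## 4 Exponential advantage at every noise level

### 4.1 Introduction

We now give both sensors the same noise, and allow it to be arbitrarily strong. With noise, a site typically gains information at a bounded rate. Large entangled blocks can work at almost this rate throughout a window. An isolated site cannot, because its information initially grows only quadratically in time. This start-up loss gives a strict gap, however strong the noise is.

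### 4.2 Theory

**Theorem 2 (Dephasing at any rate).** *For every $\Gamma\ge0$ there is a constant $m$ for which there is a one-sample exponential advantage, with block size $m$, over unentangled sensors with collective readout. The entangled sensor runs a constant number of Ramsey cycles in the window. It uses $m$-qubit probe states and single-qubit measurements, and no ancillas.*

*Proof.* Theorem 1 covers $\Gamma=0$. For $\Gamma>0$, Lemma A.3 gives

$$
\kappa_{\rm un}\le\frac{m\varepsilon^2}{2\Gamma}\sqrt{q(\Gamma)},\qquad
q(\Gamma)=\begin{cases}2\Gamma,&\Gamma\le1/4,\\ 1-\dfrac1{8\Gamma},&\Gamma\ge1/4.\end{cases} \tag{6}
$$

By Lemma A.4, spin-squeezed probes bring $\kappa_{\rm ent}/(m\varepsilon^2)$ arbitrarily close to $1/(2\Gamma)$. Since $q(\Gamma)<1$, some choice of constants gives $\kappa_{\rm ent}>\kappa_{\rm un}$. Proposition 2 applies. ∎

For other noise models, we give the entangled sensor the local ancillas and fast control that its competitor already has.

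**Theorem 3 (Arbitrary Markovian noise).** *For every single-qubit dissipator $\mathcal L$ and every $\tau>0$, there is a one-sample exponential advantage, with constant block size, over unentangled sensors with local readout.*

Appendix C proves this using known optimal rates for error-corrected metrology. It also shows that any strict gain in Fisher information per site suffices for such an advantage.

## 5 Application: Recovering the exponent in the fixed-time model

The exponents $c$ above can be small. In the original model of [1], the exponent can be made large. There, each shot applies $U_{\rm sense}$ once, and an unentangled sensor uses a product probe and single-qubit measurements. We allow these choices to be adaptive.

**Theorem 4.** *For every $\zeta>0$ there are constants $m$ and $p,c>0$ such that, for all large $N$, some pair of distributions has the following properties in the fixed-time model.*

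1. *A sensor made of $m$-qubit GHZ states classifies from one shot with error at most $e^{-cN}$. This holds even if each block's parity readout is wrong independently with probability up to $p$.*
2. *Every noiseless unentangled sensor needs at least $2^{(1-\zeta)N}$ shots to succeed with probability $2/3$.*

The construction places the fixed-sum distribution of [1] on each block and encodes the block sums in a high-rate code. The proof is in Appendix D.

## 6 Theoretical framework for amplifying a sensing advantage

### 6.1 Introduction

The task is fixed before the sensor is designed. An unentangled sensor therefore knows the code, and it can adapt its control at one site to what it has seen at other sites in the same window. We need a lower bound that depends only on the distributions and holds for all such strategies at once.

### 6.2 Framework

An unentangled protocol for one window is a finite tree, and each node has a time in $[0,\tau]$. At a *waiting node*, all sites evolve by Eq. (1) to a later time. At an *operation node*, one site applies an instrument, and there is one child for each outcome. The root holds a product state, and the leaves have time $\tau$. Shared randomness is a special case of an instrument.

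For fixed $\boldsymbol\theta$, the unnormalized state at node $z$ is a product $\bigotimes_j\sigma_{j,z}(\theta_j)$. The output is the direct sum of these states over the leaves. For local readout, all quantum systems are discarded at time $\tau$, so the leaf states are scalars.

Divide the sites into blocks $b$ of size $m$, and give every site of block $b$ the phase $\varepsilon x_b$, with $x_b=\pm1$. Any leftover sites receive phase $0$. For a set $I$ of blocks, define

$$
c_I=\mathbb E_{\rm A}\Big[\prod_{b\in I}x_b\Big]-\mathbb E_{\rm B}\Big[\prod_{b\in I}x_b\Big]. \tag{7}
$$

These coefficients play the role of the feature matrix of [1].

### 6.3 General conditions for exponential advantage

**Proposition 1 (Hard tasks for unentangled sensors; proved in Appendix B.1).** *Let $\kappa=\kappa_{\rm un}$ for collective readout and $\kappa=\kappa_{\rm loc}$ for local readout. An unentangled sensor that uses $S$ samples succeeds with probability at most*

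$$
\frac12+\frac S4\Big(\sum_Ic_I^2\,\kappa^{|I|}\Big)^{1/2}. \tag{8}
$$

Adaptivity destroys the orthogonality between different Fourier components of the output. The proof restores it as a matrix inequality. It assigns a $2\times2$ matrix to each block and shows that no step of the protocol increases their tensor product.

**Proposition 2 (Amplification; proved in Appendix B.2).** *With $\kappa$ as above, suppose that $\kappa_{\rm ent}>\kappa$ for some $m$ and $\varepsilon$. Then there is a one-sample exponential advantage with block size $m$. The two distributions can be sampled in polynomial time.*

The construction has three layers. Hiding a bit in the parity of $\ell$ blocks raises the ratio $\kappa_{\rm ent}/\kappa$ to the power $\ell$. Repeating this $r$ times lets the entangled sensor read the bit reliably. Finally, the hidden bits form a random codeword, and the class is one parity of that codeword. The first two layers follow the polarization method for statistical distances [7, 8]. The last is coset coding for the wiretap channel [9].

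## 7 Discussion and Outlook

### 7.1 Summary of the work

An exponential advantage in sensing correlated parameters does not require large entangled states, weak noise or a fixed exposure time. For every single-qubit Markovian noise, some task separates one sample from exponentially many. This is consistent with the constant-factor limits of noisy metrology [2, 3], since the constant factor is exactly what we amplify.

### 7.2 Exponential advantages in sample complexity

Before [1, 4], Sekatski, Wölk and Dür [10] obtained an exponential advantage by using entanglement to reject spatially correlated noise. Recent bosonic separations [5, 11–13] use squeezing, entanglement or a coupled qubit. Our results concern independent noise on every site, resources per site that do not grow with $N$, and non-Gaussian adaptive competitors.

In learning from quantum data, noise can weaken or remove exponential advantages [14], although parity structure can protect some of them against weak noise [15]. Coding has also been used to make quantum data hiding tolerate noise [16]. Theorems 2 and 3 have no noise threshold.

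### 7.3 Future directions

Our distributions are engineered, and we do not claim that they arise in a natural system. They are also tuned to the window length. An unentangled sensor that could hold each sample for a sufficiently large constant multiple of $\tau$ would solve the tasks of Theorems 1 and 2. We have not optimized the constants, and our value of $c$ is very small when the noise is strong.

Three questions remain. What is the best exponent at a given noise strength? Does Theorem 3 hold against collective readout? Do physical ensembles with many local constraints show a similar threshold?

## Appendix A: Bounds for a single block

Write $F(\sigma^+,\sigma^-)=\|\sqrt{\sigma^+}\sqrt{\sigma^-}\|_1$. This fidelity is additive over direct sums, multiplicative over tensor products, and nondecreasing under channels. On normalized states, $\arccos F$ is a metric.

**Lemma A.1.** *Let $\sigma^\pm=\int p_\pm(y)\rho_y\,dy$, where $p_\pm$ are probability distributions and the states $\rho_y$ do not depend on the sign. Put $\mathcal B=\int\sqrt{p_+p_-}\,dy$. Then*

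$$
\kappa^2\le(1-F^2)(1-\mathcal B^2).
$$

*In particular, $\kappa^2\le1-F^2$ for any two states. For classical distributions, $\kappa\le1-F^2$.*

*Proof.* For distributions $p_\pm$, put $a=(p_++p_-)/2$ and $d=(p_+-p_-)/2$. By Cauchy–Schwarz,

$$
\int\frac{d^2}a=1-\int\frac{p_+p_-}a\le1-\Big(\int\sqrt{p_+p_-}\Big)^2. \tag{9}
$$

This proves the classical statement.

Let $\mu_i>0$ be the nonzero eigenvalues of $M$. In its eigenbasis, $\kappa=\sum_{i,k}|D_{ik}|^2/\sqrt{\mu_i\mu_k}$. Cauchy–Schwarz gives $\kappa^2\le\kappa_S\kappa_R$, where

$$
\kappa_S=\sum_{i,k}\frac{2|D_{ik}|^2}{\mu_i+\mu_k},\qquad
\kappa_R=\sum_{i,k}|D_{ik}|^2\frac{\mu_i+\mu_k}{2\mu_i\mu_k}=\operatorname{Tr}(DM^{-1}D).
$$

To bound $\kappa_S$, let $\Lambda$ solve $M\Lambda+\Lambda M=2D$. Then $\kappa_S=\operatorname{Tr}D\Lambda=\operatorname{Tr}M\Lambda^2$. Measure $\Lambda$, and form $a,d$ from the two distributions of its eigenvalue $\lambda$. We have

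$$
\kappa_S^2=\Big(\sum_\lambda\lambda\, d(\lambda)\Big)^2\le\kappa_S\sum_\lambda\frac{d(\lambda)^2}{a(\lambda)}.
$$

Equation (9) and monotonicity of $F$ give $\kappa_S\le1-F^2$.

To bound $\kappa_R$, form $a,d$ from the given $p_\pm$. The operator

$$
\int\begin{pmatrix}a&d\\d&d^2/a\end{pmatrix}\otimes\rho_y\,dy
$$

is positive. Its Schur complement gives $DM^{-1}D\le\int(d^2/a)\rho_y\,dy$. Hence $\kappa_R\le1-\mathcal B^2$ by Eq. (9). Taking $y$ to be the sign itself gives $\mathcal B=0$, which is always allowed. ∎

**Lemma A.2.** *Suppose that every one-window protocol on a single site has output fidelity at least $f\geq 0$ for the phases $\pm\varepsilon$. Then every unentangled protocol on $m$ sites has output fidelity at least $f^m$.*

*Proof.* At node $z$, let $v_j(z)$ be the infimum of the final fidelity over all continuations that involve site $j$ alone and start from the unnormalized pair $\sigma_{j,z}(\pm\varepsilon)$.

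A step followed by continuations is itself a continuation. Thus an operation on site $j$ with children $z_o$ satisfies $v_j(z)\le\sum_ov_j(z_o)$, and it leaves the other $v_i$ unchanged. Waiting cannot decrease any $v_j$. At a leaf, $v_j$ is at most the fidelity of site $j$. Induction over the tree gives

$$
F\ge\sum_{\text{leaves }z}\prod_jv_j(z)\ge\prod_jv_j(\text{root})\ge f^m. \qquad ∎
$$

**Lemma A.3.** *Let $0<\varepsilon\le\pi/2$. Without noise, $\kappa_{\rm un}^2$ and $\kappa_{\rm loc}$ are both at most $1-\cos^{2m}\varepsilon$. With dephasing $\Gamma>0$, Eq. (6) holds.*

*Proof.* Place all node times on one finite grid, and store outcomes in a classical register. The protocol is then a fixed sequence of channels separated by free evolution.

Consider one site. Over an interval of length $h$, the two signal unitaries differ by $e^{-i\varepsilon hZ/\tau}$. They therefore increase $\arccos F$ by at most $\varepsilon h/\tau$. Control cannot increase this angle, and neither can dephasing, which commutes with the signal. So $F\ge\cos(\varepsilon s)$ at time $s\tau$. Taking $s=1$, Lemmas A.1 and A.2 give the noiseless bounds.

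For $\Gamma>0$ we use classical simulation of the noise, as in [3]. Free evolution for time $h$ is a $Z$ rotation through an independent Gaussian angle with mean $x\varepsilon h/\tau$ and variance $2\gamma h$. The overlap $\int\sqrt{p_+p_-}$ of the two angle distributions is $\exp[-\varepsilon^2h/(4\Gamma\tau)]$. Given all the angles, the output does not depend on $x$. For the whole block, Lemma A.1 thus applies with

$$
1-\mathcal B^2=1-e^{-m\varepsilon^2/(2\Gamma)}\le\frac{m\varepsilon^2}{2\Gamma}. \tag{10}
$$

Return to one site, and add $s\tau$ to the grid. The output is a fixed channel applied to the state at time $s\tau$ and the later angles, which are independent of that state given $x$. Hence its fidelity is at least

$$
f=\cos(\varepsilon s)\,e^{-\varepsilon^2(1-s)/(4\Gamma)}.
$$

By Lemma A.2, the block satisfies

$$
1-F^2\le m(1-f^2)\le\frac{m\varepsilon^2}{2\Gamma}\big(1-s+2\Gamma s^2\big). \tag{11}
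$$

For $s=\min\{1,1/(4\Gamma)\}$, the last factor equals $q(\Gamma)$. Inserting Eqs. (10) and (11) into Lemma A.1 proves Eq. (6). ∎

The next lemma expresses the known optimality of spin squeezing under dephasing [17] in the form that we need.

**Lemma A.4.** *For $\Gamma>0$ and any $u<1/(2\Gamma)$, there are an $m$ and a Ramsey protocol with $\kappa_{\rm ent}>um\varepsilon^2$ for all sufficiently small $\varepsilon>0$.*

*Proof.* Take $m$ even and $K=\lfloor m^{1/4}\rfloor$. In the symmetric subspace, let $|\nu\rangle$ be the eigenstates of the collective spin $J_y$, with phases chosen so that $J_x$ has nonnegative entries. Use the probe $(2K+1)^{-1/2}\sum_{|\nu|\le K}|\nu\rangle$. The spin ladder formula gives

$$
\langle J_y\rangle=0,\qquad\langle J_y^2\rangle\le K^2,\qquad
\frac m2\ge\langle J_x\rangle\ge\frac{2K}{2K+1}\sqrt{\frac{m^2}4-K^2}.
$$

Run $R$ cycles of length $\tau/R$, measuring $Y$ on every qubit after each cycle. Let $T$ be the sum of all outcomes, and put $\eta=e^{-\Gamma/R}$. Then

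$$
\mathbb E[T|x]=2xR\eta\langle J_x\rangle\sin(\varepsilon/R),\qquad
\lim_{\varepsilon\to0}\operatorname{Var}T=R\big[m(1-\eta^2)+4\eta^2\langle J_y^2\rangle\big].
$$

Consequently

$$
\lim_{m\to\infty}\lim_{\varepsilon\to0}\frac{\kappa_{\rm ent}}{m\varepsilon^2}=\frac1{R(e^{2\Gamma/R}-1)}.
$$

The right side tends to $1/(2\Gamma)$ as $R\to\infty$. Choose $R$ first and then $m$. ∎

## Appendix B: Proofs for the general framework

### B.1 Proof of Proposition 1

**One window.** At node $z$, block $b$ has the unnormalized state $M_{b,z}+x_bD_{b,z}$. Let $u_b(z)$ be the supremum of the final value of Eq. (3) over unentangled continuations on block $b$ alone, starting from this pair of states. The continuations use the same kind of readout as the protocol. Define

$$
G_b(z)=\begin{pmatrix}\operatorname{Tr}M_{b,z}&\operatorname{Tr}D_{b,z}\\ \operatorname{Tr}D_{b,z}&u_b(z)\end{pmatrix}. \tag{12}
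$$

These matrices have four properties.

*(i) They are finite and positive semidefinite.* For any pair of positive operators,

$$
(\operatorname{Tr}D)^2/\operatorname{Tr}M\le\kappa(\sigma^+,\sigma^-)\le\operatorname{Tr}M.
$$

The lower bound is Cauchy–Schwarz for the inner product $\langle X,Y\rangle_M=\operatorname{Tr}(XM^{-1/2}YM^{-1/2})$. The upper bound follows from $\kappa\le\kappa_R$ and $DM^{-1}D\le M$. Continuations preserve both traces, so the same bounds hold for $u_b(z)$.

*(ii) No step increases them.* An operation in block $b$ preserves both traces after summing over outcomes. It also satisfies $\sum_ou_b(z_o)\le u_b(z)$, because Eq. (3) is additive over direct sums and continuations can be concatenated. Hence $\sum_oG_b(z_o)\preceq G_b(z)$, and the other blocks are unchanged. At a waiting node with child $z'$, the same reasoning gives $G_b(z')\preceq G_b(z)$ for every $b$.

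*(iii) At the root, $G_b\preceq\operatorname{diag}(1,\kappa)$.* This follows from $D=0$ and the definition of $\kappa$.

*(iv) At a leaf, $G_b(z)$ dominates the Gram matrix of $(M_{b,z},D_{b,z})$* in the inner product $\langle\cdot,\cdot\rangle_{M_{b,z}}$. The trace entries agree, and the empty continuation is allowed.

Leftover sites form one more block with $D=0$ throughout. Tensor products preserve the order on positive semidefinite matrices. Properties (i)–(iii) and induction therefore give

$$
\sum_{\text{leaves }z}\bigotimes_bG_b(z)\preceq\bigotimes_b\operatorname{diag}(1,\kappa). \tag{13}
$$

This induction is a matrix form of the argument used for direct product theorems for decision trees [18].

The output for uniformly random signs is the state $\bar\rho=\bigoplus_z\bigotimes_bM_{b,z}$. The difference between the outputs for the two classes is

$$
\Delta=\bigoplus_z\sum_Ic_I\bigotimes_{b\in I}D_{b,z}\bigotimes_{b\notin I}M_{b,z}.
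$$

It is supported on the support of $\bar\rho$. Hölder's inequality gives

$$
\|\Delta\|_1^2\le\|\bar\rho^{1/4}\|_4^4\,\|\bar\rho^{-1/4}\Delta\bar\rho^{-1/4}\|_2^2=\langle\Delta,\Delta\rangle_{\bar\rho}.
$$

At each leaf, this inner product factorizes over blocks. Regard $(c_I)$ as a vector $\mathbf c$. Property (iv) and Eq. (13) give

$$
\|\Delta\|_1^2\le\sum_z\mathbf c^{\mathsf T}\Big(\bigotimes_bG_b(z)\Big)\mathbf c\le\sum_Ic_I^2\kappa^{|I|}. \tag{14}
$$

**Many windows.** Change the windows from class B to class A one at a time. Two consecutive experiments differ in a single window. Condition on the samples in all other windows.

The earlier windows then prepare a mixture of product states that does not depend on the sample in question. The later windows apply fixed processing, which consists of single-site operations in the case of local readout. By convexity and data processing, Eq. (14) bounds the effect of each change.

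The final outputs thus differ in trace norm by at most $S(\sum_Ic_I^2\kappa^{|I|})^{1/2}$. The success probability is at most $\frac12$ plus a quarter of this norm. ∎

### B.2 Proof of Proposition 2

We use the following standard fact about concatenated codes [19]. For each rate $R_0<1$ there is a $\delta>0$ such that, for all large $n$, one can construct in polynomial time a linear code $C\subseteq\mathbb F_2^n$ of dimension $k\ge R_0n$, with a polynomial-time decoder for any $\delta n$ errors. Here we take $R_0=1/2$.

**The task.** Since $\kappa<\kappa_{\rm ent}\le1$, we can choose a constant $\ell$ such that

$$
r=\Big\lceil\frac8{\delta\kappa_{\rm ent}^\ell}\Big\rceil\quad\text{satisfies}\quad r\kappa^\ell\le\frac1{10}. \tag{15}
$$

Put $n=\lfloor N/(mr\ell)\rfloor$, and fix a vector $a\notin C^\perp$ to be chosen below. A sample is drawn in two steps.

1. Draw $y$ uniformly from $C$, subject to $a\cdot y=0$ in class A and $a\cdot y=1$ in class B.
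2. Assign $r$ groups of $\ell$ blocks to each coordinate $i$. In each group, independently draw the signs uniformly subject to their product being $(-1)^{y_i}$.

Both steps take polynomial time.

**The entangled sensor.** Shift and rescale $T$ so that, for uniform $x$, we have $\mathbb ET=0$, $\mathbb ET^2=1$ and $\mathbb E[xT]=\sqrt{\kappa_{\rm ent}}$. Let $W$ be the product of the $\ell$ statistics in a group.

Given that the product of the signs is $s$, the signs have density $1+s\prod_bx_b$ relative to the uniform distribution. Hence

$$
\mathbb E[W|s]=s\,\kappa_{\rm ent}^{\ell/2},\qquad\mathbb E[W^2|s]=1+s\,(\mathbb E[xT^2])^\ell\le2.
$$

Estimate $(-1)^{y_i}$ by the sign of the sum of $W$ over its $r$ groups. By Chebyshev's inequality, the error probability is at most $2/(r\kappa_{\rm ent}^\ell)\le\delta/4$.

Given $y$, the errors in different coordinates are independent. By Hoeffding's inequality, there are at most $\delta n/2$ of them except with probability $e^{-\delta^2n/8}$. Altering up to $\delta n/2$ block outputs adds at most $\delta n/2$ errors. The decoder then recovers $y$, and $a\cdot y$ gives the class.

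**The unentangled sensor.** The coefficient $c_I$ vanishes unless $I$ is a union of whole groups. For such an $I$, let $t(I)\in\mathbb F_2^n$ record the parity of the number of groups chosen at each coordinate. Then

$$
c_I=2\,\mathbb E_{y\in C}(-1)^{(t(I)+a)\cdot y}=2\cdot\mathbf 1\big[t(I)\in a+C^\perp\big]. \tag{16}
$$

Thus $\sum_Ic_I^2\kappa^{|I|}=4w(a)$, where

$$
w(a)=\sum_{I\text{ a union of groups}}\mathbf 1\big[t(I)\in a+C^\perp\big]\,\kappa^{|I|}.
$$

For uniformly random $a\in\mathbb F_2^n$, each indicator has mean $2^{-k}$. By Eq. (15),

$$
\mathbb E_a\,w(a)=2^{-k}(1+\kappa^\ell)^{rn}\le2^{-n/2}e^{n/10}\le2^{-n/3}.
$$

By Markov's inequality, $w(a)\le2^{-n/6}$ for all but a fraction $2^{-n/6}$ of the vectors $a$. Such an $a$ lies outside $C^\perp$, since otherwise the empty set would contribute $1$ to $w(a)$. Fix one.

Proposition 1 now bounds the success probability of every unentangled sensor by $\frac12+\frac S2\,2^{-n/12}$. Since $n=\Theta(N)$, both parts of the definition hold for some $c>0$. ∎

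## Appendix C: Arbitrary Markovian noise

**A Fisher-information criterion.** Suppose that every one-window protocol on a single site has quantum Fisher information at most $J$ about $\theta$, at every $\theta$. The angle $\arccos F$ is at most half the integral of the square root of the Fisher information. Hence $F\ge\cos(\varepsilon\sqrt J)$ for small $\varepsilon$. Lemmas A.1 and A.2 give

$$
\kappa_{\rm loc}\le1-\cos^{2m}(\varepsilon\sqrt J)\le mJ\varepsilon^2. \tag{17}
$$

Now suppose that an entangled $m$-site protocol has positive outcome probabilities and Fisher information $J_{\rm ent}$ at $\theta=0$. Taking $T$ to be its score at $\theta=0$ gives $\kappa_{\rm ent}=J_{\rm ent}\varepsilon^2+o(\varepsilon^2)$. By Proposition 2, any gain $J_{\rm ent}>mJ$ gives a one-sample exponential advantage over local readout.

**Cited results.** Write $\omega=\theta/\tau$ and $H=Z/2$. Let $\mathbf L=(L_1,L_2,\dots)^{\mathsf T}$ be the jump operators, and let $\mathcal S$ be the span of $\mathbb 1$, $L_i$, $L_i^\dagger$ and $L_i^\dagger L_j$. If $H\in\mathcal S$, define

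$$
g=4\min\big\|(\mathbf h+\mathfrak h\mathbf L)^\dagger(\mathbf h+\mathfrak h\mathbf L)\big\|.
$$

The minimum is over real $h_0$, complex vectors $\mathbf h$ and Hermitian matrices $\mathfrak h$ satisfying

$$
H+h_0+\mathbf h^\dagger\mathbf L+\mathbf L^\dagger\mathbf h+\mathbf L^\dagger\mathfrak h\mathbf L=0.
$$

We have $g>0$, because $H$ is not a multiple of the identity. We use three published facts.

- **(a)** With arbitrary ancillas and adaptive control, the quantum Fisher information $Q(t)$ of one site about $\omega$ satisfies $Q(t)\le t^2$. If $H\in\mathcal S$, it also satisfies $dQ/dt\le g$ [20; 21, App. F].
- **(b)** If $H\in\mathcal S$, then for every $g'<g$, error correction with a local ancilla produces a logical qubit with Hamiltonian $\lambda\omega Z_L/2$ and pure dephasing at rate $\gamma_L$, where $\lambda^2/(2\gamma_L)\ge g'$. This holds in the limit of fast control [22].
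- **(c)** If $H\notin\mathcal S$, the same form of logical dynamics can be obtained with $\lambda\neq0$ and $\gamma_L=0$ [23].

**Proof of Theorem 3.** Suppose first that $H\in\mathcal S$, and put $t_*=\min\{\tau,g/2\}$. By (a),

$$
Q(\tau)\le t_*^2+g(\tau-t_*)<g\tau.
$$

Thus Eq. (17) holds with a constant $J<g/\tau$. Choose $g'$ with $J\tau<g'<g$, and apply Lemma A.4 to the logical qubits of (b). Their phases are $\pm\lambda\varepsilon$ and their dephasing strength is $\gamma_L\tau$. So $\kappa_{\rm ent}/(m\varepsilon^2)$ can approach $\lambda^2/(2\gamma_L\tau)\ge g'/\tau>J$.

If $H\notin\mathcal S$, take $J=1$ by (a). A GHZ state of the logical qubits in (c) gives $\kappa_{\rm ent}=\sin^2(m\lambda\varepsilon)$. This exceeds $m\varepsilon^2$ when $m>\lambda^{-2}$ and $\varepsilon$ is small.

In either case, fix the constants so that $\kappa_{\rm ent}>mJ\varepsilon^2$. The outcome probabilities converge as the control becomes faster, so this strict inequality already holds at a finite control rate that is independent of $N$. Proposition 2 completes the proof. ∎

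## Appendix D: Proof of Theorem 4

Choose $\lambda<1/2$ and $m\ge2$ with $(2\lambda(m-1)-4)/m>1-\zeta$. Let $h_2$ be the binary entropy. Take a code $C$ as in Appendix B.2, of length $n=\lfloor N/m\rfloor$ and rate at least $R_0>h_2(\lambda)$.

For random $a$, the probability that $a+C^\perp$ contains a word of weight at most $\lambda n$ is at most $2^{(h_2(\lambda)-R_0)n}<1$. Fix an $a$ for which there is no such word. Draw $y\in C$ as before, with $a\cdot y$ specifying the class. Draw the phases in block $b$ uniformly from $[0,2\pi)^m$, subject to their sum being $\pi y_b$ modulo $2\pi$. Leftover sites receive phase $0$.

**The entangled sensor.** A GHZ state on block $b$, measured in the $X$ basis, has parity $(-1)^{y_b}$. With $p=\delta/2$, Hoeffding's inequality shows that decoding fails with probability at most $e^{-\delta^2n/2}$.

**The unentangled sensor.** Fix the history of earlier shots and a complete record of the present shot. Given $\boldsymbol\theta$, the probability of this record is a product of nonnegative trigonometric polynomials of degree one:

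$$
K\prod_j\big[1+r_j\cos(\theta_j+\phi_j)\big],\qquad0\le r_j\le1.
$$

Averaging over block $b$ retains only the Fourier modes whose $m$ frequencies are all equal. The result is $1+(-1)^{y_b}\beta_b$, where

$$
\beta_b=2\cos\Big(\sum_{j\in b}\phi_j\Big)\prod_{j\in b}\frac{r_j}2,\qquad|\beta_b|\le2^{1-m}\le\frac12.
$$

The record therefore has probability at least $K2^{-n}$ in each class. As in Eq. (16), the two probabilities differ by

$$
2K\Big|\sum_{t\in a+C^\perp}\ \prod_{b:\,t_b=1}\beta_b\Big|\le2K\,2^n\,2^{-(m-1)\lambda n}.
$$

So the likelihood ratio is within $\xi=2^{1+2n-(m-1)\lambda n}$ of $1$. The relative entropy of one shot is at most its $\chi^2$ divergence, which is at most $\xi^2$.

By the chain rule and Pinsker's inequality, success probability $2/3$ requires

$$
S\ge\frac2{9\xi^2}=\frac1{18}\,2^{(2\lambda(m-1)-4)n}\ge2^{(1-\zeta)N}
$$

for large $N$. ∎

The same calculation with one block of $N$ qubits gives $\Omega(4^N)$ for the task of [1] with single-qubit measurements. Theorem 4 therefore approaches the exponent proved in [1], but not the full hardness of that noiseless task.
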